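\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gg}{G_{\mathrm{geom}}}
\newcommand{\Ga}{G_{\mathrm{arith}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}

\title{Frobenius tori of finite-field Mellin transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove the analogue of Serre's theorem on Frobenius tori for the Mellin transforms over finite fields studied by Katz \cite{Katz}, with a power saving that is uniform in the characteristic. As a consequence, modulo any squarefree polynomial of bounded degree over a large finite field, almost all Dirichlet $L$-functions have linearly independent zeros.
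\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a finite field of characteristic $p$ with $q$ elements, and let $k_n$ be its extension of degree $n$. Fix a prime $\ell\neq p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. By an \emph{object} we mean a semisimple perverse $\overline{\mathbb Q}_\ell$-sheaf $M$ on $\Gm$ over $k$ that is pure of weight $0$, at all complex embeddings, and has no shifted Kummer sheaf among its geometric constituents. We write $t_M$ for its trace function, $\rk M$ for its generic rank, and $N=\dim M$ for its Euler characteristic. For each character $\chi$ of $k^\times$ there are algebraic numbers $\alpha_1,\ldots,\alpha_N$ such that
\begin{equation}\label{eq:trace}
\sum_{x\in k_n^\times} t_M(x)\,\chi(\Nm_{k_n/k} x)=\alpha_1^n+\ldots+\alpha_N^n\qquad (n\geq 1).
\end{equation}
These are the normalized inverse zeros of the $L$-function of $M$ twisted by $\chi$. They have absolute value $1$ unless $\chi$ is one of at most $2\rk M$ ``bad'' characters. We are interested in the lattice
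\[
\Lambda_\chi=\{\mu\in \mathbb Z^N\mid \alpha^\mu:=\alpha_1^{\mu_1}\cdots \alpha_N^{\mu_N}\text{ is a root of unity}\},
\]
which records the $\mathbb Q$-linear relations between $\pi$ and the arguments of the zeros. In analogy with the linear independence hypothesis over $\mathbb Q$, see \cite{RubinsteinSarnak}, one expects that for most $\chi$ the only relations are those forced by the symmetries of the family.

These symmetries were identified by Katz \cite{Katz}, building on Gabber--Loeser \cite{GabberLoeser}. He attaches to $M$ reductive groups
\[
\Gg(M)\lhd \Ga(M)\subset \GL_N,
\]
and to each good $\chi$ a semisimple element $\theta_\chi\in \Ga(M)$, defined up to conjugacy, with eigenvalues $\alpha_1,\ldots,\alpha_N$. Following Serre, we call the identity component $T_\chi$ of the Zariski closure of $\theta_\chi^{\mathbb Z}$ the \emph{Frobenius torus}. Its character group is $\mathbb Z^N/\Lambda_\chi$, so the problem is to show that $T_\chi$ is usually as large as it can be. When the two groups agree, Katz proves that the $\theta_\chi$ become equidistributed, and Forey--Fres\'an--Kowalski \cite{FFK} extended this to all connected commutative groups. Equidistribution does not answer the question, since elements of finite order are dense in a compact Lie group.

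For families parametrized by a scheme the answer is known. Serre \cite{Serre} proved that Frobenius tori in compatible systems are generically maximal, and Chin \cite{Chin} adapted this to curves over finite fields. Kowalski \cite{Kowalski}, refining the method of Chavdarov \cite{Chavdarov}, obtained quantitative linear independence for zeta functions of curves by a large sieve. His approach was applied to elliptic curves by Cha--Fiorilli--Jouve \cite{CFJ}, and by Perret-Gentil \cite{PerretGentil} to certain exponential sums and Dirichlet characters that move in algebraic families. All of these arguments use lisse sheaves on a parameter space, with traces in a fixed number field. The characters of $k^\times$ are not the points of such a space, and their fields of values grow with $q$. Here we solve the problem for every object on $\Gm$.

To state a uniform result, say that $M$ has \emph{complexity at most $c$}, for an integer $c\geq 1$, if
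\begin{enumerate}
\item[(i)] $\dim M+\rk M\leq c$;
\item[(ii)] there are an integer $e\leq q^c$ and an extension $E$ of degree $\leq c$ of the $e$-th cyclotomic field such that $q^{cn}t_M(x)\in \mathcal O_E$ for all $n\geq 1$ and $x\in k_n^\times$.
\end{enumerate}
This bound is preserved by extension of $k$. Condition (ii) is evident when $t_M$ is an explicit exponential sum, and it leaves room for auxiliary additive and multiplicative characters that vary with $q$.

\begin{theorem}\label{thm:A} Let $M$ be an object of dimension $N$ and complexity at most $c$, and put $\delta=1/(12N^2+9)$. With $O_c(q^{1-\delta})$ exceptions, every character $\chi$ of $k^\times$ is good and has the following property: the torus $T_\chi$ contains the identity component of the centralizer of $\theta_\chi$ in $\Gg(M)$.

In particular, if $\Gg(M)=\Ga(M)$ is connected, then for all these $\chi$ the powers of $\theta_\chi$ are Zariski dense in a maximal torus.
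\end{theorem}

The first part makes no assumption on the groups, and the implied constant does not depend on $p$. As a small example, take $p$ odd and a nontrivial additive character $\psi$, and write the Evans sum as
\[
-q^{-1/2}\sum_{x\in k^\times}\chi(x)\psi(x-x^{-1})=2\cos\vartheta_\chi.
\]
Both groups are $\mathrm{SL}_2$ by \cite[Chapter 14]{Katz}, so $\vartheta_\chi/\pi$ is irrational for all but $O(q^{56/57})$ characters.

Because of the uniformity, the theorem also applies to families with more parameters, by slicing. Let $Q\in k[t]$ be monic and squarefree of degree $m\geq 2$. If a Dirichlet character $\chi$ modulo $Q$ is primitive and odd (that is, nontrivial on $k^\times$), then by Weil
\[
L(u,\chi)=\sum_{g\ \mathrm{monic}}\chi(g)u^{\deg g}=\prod_{j=1}^{m-1}\bigl(1-\sqrt q\, e^{i\vartheta_j(\chi)}u\bigr),\qquad \vartheta_j(\chi)\in \mathbb R.
\]
The equidistribution of these angles for $q\to\infty$ is due to Katz \cite{KatzKR}.

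\begin{theorem}\label{thm:B} Let $Q_1,\ldots,Q_s\in k[t]$ be monic squarefree polynomials, not necessarily distinct, of degrees $m_i\geq 2$. Put $N=\sum_i(m_i-1)$ and $\delta=1/(12N^2+9)$. For all but a proportion $O_N(q^{-\delta})$ of the tuples $(\chi_1,\ldots,\chi_s)$, with $\chi_i$ a character modulo $Q_i$, all $\chi_i$ are primitive and odd, and the $N+1$ numbers
\[
\pi,\qquad \vartheta_j(\chi_i)\quad (1\leq i\leq s,\ 1\leq j<m_i)
\]
are linearly independent over $\mathbb Q$.
\end{theorem}

\begin{remark} There is no average over the moduli in Theorem~\ref{thm:B}, and $q$ may be prime. Both theorems concern large $q$ with bounded complexity. We do not treat the general commutative groups of \cite{FFK}, and we have not tried to optimize $\delta$.
\end{remark}

In place of a sieve we use the existence of companions, proved by L.~Lafforgue \cite{Lafforgue}. It implies that the Galois conjugates of the $\alpha_i$ again come from an object. Let $r$ be an auxiliary prime, and let $\sigma$ be an automorphism of $\overline{\mathbb Q}$ that raises roots of unity of order prime to $r$ to the $r$-th power. Then $\sigma$ takes $\chi$ to $\chi^r$. So the numbers $\beta_i=\sigma(\alpha_i)$ are the eigenvalues, at the same character $\chi$, of the direct image $[r]_\ast M'$ of a companion $M'$ under $x\mapsto x^r$. If $\alpha^\mu$ is a root of unity, its order may be comparable to $q$, but we can eliminate it:
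\[
\beta^\mu=\alpha^{r\mu}.
\]
This comparison of a conjugate with a power is the device of Ihara, Serre and Tate for torsion points on curves, see \cite{Lang}. It is effective here because $M$ and $[r]_\ast M'$ turn out to have independent monodromy once $r$ is large, so that the displayed equation is rarely satisfied.

Two points need care. The first is that $\mu$ is not bounded. A height bound of Amoroso--Zannier \cite{AmorosoZannier}, which is insensitive to cyclotomic extensions, lets us assume that $\mu$ is at most a power of $\log q$. The second is that we then need equidistribution at a scale finer than any power of $1/\log q$, uniformly in groups that we do not know. (Quantitative forms of Katz's theorem have been studied by Kowalski--Untrau \cite{KowalskiUntrau}.) We reach the scale of a small negative power of $q$ by using that $\rk/\dim$ is subadditive under convolution.

\section{Basic results}

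We first list what we use from the Tannakian formalism of Gabber--Loeser and Katz. Over $\overline k$, an object is a sum of skyscraper sheaves $\delta_a$ and of shifted middle extensions $\mathcal F[1]$, each of positive dimension. We write $\cL_\chi$ for any Kummer sheaf over $\overline k$, whether or not it comes from a character of $k^\times$. We call $\chi$ \emph{bad} for $M$ if $\mathcal H^{-1}(M)\otimes \cL_\chi$ has nonzero inertia invariants at $0$ or at $\infty$, and \emph{good} otherwise. There are at most $2\rk M$ bad $\chi$.

\begin{enumerate}
\item[(K1)] Under middle convolution $\ast$, an object $M$ generates semisimple neutral Tannakian categories $\langle M\rangle_{\mathrm{arith}}$ over $k$ and $\langle M\rangle_{\mathrm{geom}}$ over $\overline k$, with groups $\Gg(M)\lhd \Ga(M)$. Every member of $\langle M\rangle_{\mathrm{arith}}$ is again an object. The unit is $\delta_1$, convolution with $\delta_a$ is translation, the Tannakian dimension is $\dim$, and $\rk M^\vee=\rk M$. See \cite[Chapters 2, 4, 6]{Katz}.
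\item[(K2)] The functors $A\mapsto A\otimes \cL_\chi$ and $A\mapsto [n]_\ast A$, for $n$ prime to $p$, are tensor functors. For $A$ semisimple, the second one identifies $\Gg([n]_\ast A)$ with a subgroup of finite index of $\Gg(A)$. See \cite[Chapters 3, 8]{Katz}.
\item[(K3)] If $\chi$ is good for $M$, it is good for every member of $\langle M\rangle_{\mathrm{geom}}$. See \cite[Chapter 3]{Katz}.
\item[(K4)] For an object $A$ and a character $\chi$ of $k^\times$, the compactly supported cohomology of $A\otimes\cL_\chi$ over $\overline k$ is concentrated in degree $0$. There it has dimension $\dim A$ and weights $\leq 0$. If $\chi$ is good for $M$, then on $\langle M\rangle_{\mathrm{arith}}$ this space is pure of weight $0$ and defines a fibre functor. Frobenius thus gives a conjugacy class in $\Ga(M)$, whose semisimple part is $\theta_\chi$. See \cite[Chapters 3--5]{Katz}.
\end{enumerate}

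The next two estimates are also found in \cite{Katz}. We include the proofs, as the exact shape of the bounds matters.

\begin{proposition}\label{prop:rank} For any objects $A$ and $B$,
\[
\rk(A\ast B)\leq \rk A\cdot \dim B+\dim A\cdot \rk B.
\]
Hence $\rk(A^{\ast n})\leq n\,\rk A\,(\dim A)^{n-1}$ for $n\geq 1$.
\end{proposition}

\begin{proof} We work over $\overline k$ and may take $A$ and $B$ irreducible. The case of a skyscraper is clear, so let $A=\mathcal F[1]$ and $B=\mathcal G[1]$. The Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{eq:GOS}
\dim A=\Sw_0\mathcal F+\Sw_\infty \mathcal F+\sum_{y\in \overline k^\times}(\mathrm{drop}_y\,\mathcal F+\Sw_y\mathcal F).
\end{equation}
Now $A\ast B$ is a quotient of the $!$-convolution. The latter is perverse, and its generic rank is minus the Euler characteristic of $\mathcal F\otimes [y\mapsto x/y]^\ast \mathcal G$ for general $x$. For such $x$ the two factors have disjoint singularities in $\Gm$. At $0$ and $\infty$ we have $\Sw(U\otimes V)\leq \dim V\cdot\Sw U+\dim U\cdot \Sw V$. Applying the same formula to the tensor product gives the claim.
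\end{proof}

\begin{proposition}\label{prop:weyl} Let $P$ be an object. Let $\rho$ be a representation of $\Ga(P)$ without nonzero $\Gg(P)$-invariants, and let $A_\rho$ be the corresponding object. Then
\[
\Bigl|\sum_{\chi\ \mathrm{good\ for}\ P}\tr\rho(\theta_\chi)\Bigr|\leq \sqrt q\,\rk A_\rho+2\rk P\cdot \dim\rho.
\]
\end{proposition}

\begin{proof} The sum of $\sum_x t_{A_\rho}(x)\chi(x)$ over all $\chi$ is $(q-1)t_{A_\rho}(1)$. As $\delta_1$ is not a geometric constituent of $A_\rho$, the stalk at $1$ sits in degree $-1$, with dimension $\leq \rk A_\rho$ and weights $\leq -1$. So $|t_{A_\rho}(1)|\leq q^{-1/2}\rk A_\rho$. By (K4), a good $\chi$ contributes $\tr\rho(\theta_\chi)$, and a bad one contributes at most $\dim \rho$ in absolute value.
\end{proof}

\section{The lattice $\Lambda_\chi$}

Throughout this section, $M$ is an object of dimension $N$ and complexity at most $c$, with $e$ and $E$ as in the definition. Put $D=c\cdot c!$.

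Let $\chi$ be good. By \eqref{eq:trace}, the polynomial $\prod_i(X-\alpha_i)$ has coefficients in $E(\chi)$. So all $\alpha_i$ lie in one extension of degree $\leq D$ of the cyclotomic field $\mathbb Q(\zeta_{e(q-1)})$. Also, all power sums of the numbers $q^c\alpha_i$ are algebraic integers. Their generating series has a pole at each $(q^c\alpha_i)^{-1}$ and converges on the open unit disc at every finite place, so the $q^c\alpha_i$ are algebraic integers. Since all conjugates of $\alpha_i$ have absolute value $1$, the absolute logarithmic height satisfies
\[
h(\alpha_i)\leq c\log q.
\]

In the other direction, the theorem of Amoroso--Zannier \cite{AmorosoZannier} gives a constant $\kappa=\kappa(D)>0$ with the following property: a nonzero algebraic number of degree $\leq D$ over a cyclotomic field is a root of unity or has height $\geq\kappa$. The passage from such bounds to small relations is classical, cf.~Loxton--van der Poorten \cite{LvdP} and Masser \cite{Masser}.

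\begin{proposition}\label{prop:small} There is an integer $B_0\ll_c(\log q)^N$ such that for all good $\chi$, the space $\Lambda_\chi\otimes\mathbb Q$ is spanned by elements of $\Lambda_\chi\cap[-B_0,B_0]^N$.
\end{proposition}

\begin{proof} Let $m=\lfloor Nc\kappa^{-1}\log q\rfloor+2$ and $B_0=m^N$. Number the eigenvalues so that $\alpha_1,\ldots,\alpha_s$ form a basis of their span in $\overline{\mathbb Q}^\times\otimes\mathbb Q$. For $i>s$, take $v\in\Lambda_\chi\otimes \mathbb Q$ supported on $\{1,\ldots,s,i\}$ with $\max_j|v_j|=1$. Dirichlet's approximation theorem gives an integer $1\leq t\leq m^N$ and $\mu\in\mathbb Z^N$ with $|\mu_j-tv_j|\leq 1/m$ for all $j$. Then $\mu$ is supported on the same set, and $\max_j|\mu_j|=t$.

The height extends to a norm on $\overline{\mathbb Q}^\times\otimes \mathbb Q$, so
\[
h(\alpha^\mu)=h(\alpha^{\mu-tv})\leq Nc\,m^{-1}\log q<\kappa.
\]
Thus $\mu\in\Lambda_\chi$. As $\mu\neq 0$ and $\alpha_1,\ldots,\alpha_s$ are independent, $\mu_i\neq 0$. The $N-s$ vectors obtained in this way are therefore a basis of $\Lambda_\chi\otimes\mathbb Q$.
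\end{proof}

Next we remove the roots of unity.

\begin{proposition}\label{prop:companion} Let $r>D+1$ be a prime not dividing $pe(q-1)$. There is an object $M'$, of the same dimension and rank as $M$, with the following property. For every $\chi$ that is good for $M$, the Frobenius eigenvalues $\beta_1,\ldots,\beta_N$ on $H^0_c(\mathbb G_{m,\overline k},[r]_\ast M'\otimes \cL_\chi)$ can be numbered so that
\[
\beta^\mu=\alpha^{r\mu}\qquad\text{for all }\mu\in\Lambda_\chi.
\]
\end{proposition}

\begin{proof} Choose $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ with $\sigma(\zeta)=\zeta^r$ for all roots of unity $\zeta$ of order prime to $r$. We construct $M'$ with $t_{M'}=\sigma\circ t_M$, one irreducible summand at a time.

Consider a summand $j_\ast\mathcal F[1]$, with $\mathcal F$ lisse and irreducible on a dense open subset where $M$ is lisse. By (ii) and the power sum argument above, its Frobenius eigenvalues are integral away from $p$. By purity they are then units away from $p$. So $\mathcal F$ is the twist, by such a unit, of a sheaf whose determinant has finite order. By \cite[Th\'eor\`eme VII.6]{Lafforgue} there is an irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf $\mathcal F'$ whose traces are the $\sigma$-conjugates of those of $\mathcal F$. It is pure of the same weight. By Gabber's theorem \cite{Fujiwara}, the traces of $j_\ast \mathcal F$ and $j_\ast\mathcal F'$ correspond at the remaining points too. These two sheaves have the same Euler characteristic, as it can be read off from the degree of the $L$-function. This number is not zero, and Frobenius permutes the geometric constituents of $\mathcal F'$ transitively, so none of them is a Kummer sheaf.

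For a punctual summand we apply $\sigma$ to its Frobenius eigenvalue. This is again a unit away from $p$, by the same argument applied after subtracting the traces of the other summands. This defines $M'$.

By the projection formula, the $\beta_i$ are the eigenvalues for $M'$ and the character $\chi^r=\sigma\circ\chi$. By \eqref{eq:trace} we can number them so that $\beta_i=\sigma(\alpha_i)$. For $\mu\in\Lambda_\chi$, the root of unity $\alpha^\mu$ has degree $\leq D$ over $\mathbb Q(\zeta_{e(q-1)})$, whereas $\zeta_r$ has degree $r-1>D$. So its order is prime to $r$, and $\beta^\mu=\sigma(\alpha^\mu)=\alpha^{r\mu}$.
\end{proof}

\section{$\Gg(M\oplus[r]_\ast M')$}

For $r$ prime to $p$, the direct image $[r]_\ast M'$ of an object is an object, of dimension $\dim M'$ and rank $r\cdot\rk M'$. It can be correlated with an object of rank $r$, as the Hasse--Davenport product formula shows. We prove that nothing of the sort happens with objects of much smaller rank.

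\begin{theorem}\label{thm:indep} For every $c$ there is an $r_0(c)$ with the following property. Let $M$ and $M'$ be objects with $\dim+\rk\leq c$, and let $r\geq r_0(c)$ be a prime different from $p$. Then
\[
\Gg(M\oplus[r]_\ast M')\supset \Gg(M)^\circ\times\{1\}.
\]
\end{theorem}

\begin{proof} We work over $\overline k$. The left side is a subgroup $\Gamma$ of $\Gamma_1\times\Gamma_2=\Gg(M)\times\Gg([r]_\ast M')$ that surjects onto both factors. By Goursat's lemma, the reductive group $R=\Gamma_1/(\Gamma\cap\Gamma_1)$ is also a quotient of $\Gamma_2$. Its representations therefore lie in both $\langle M\rangle_{\mathrm{geom}}$ and $\langle [r]_\ast M'\rangle_{\mathrm{geom}}$. We have to show that $R$ is finite.

First we show that $R^\circ$ is a torus. The adjoint representation $\Lie R$ is a direct summand both of $M\ast M^\vee$ and of $[r]_\ast(M'\ast M'^\vee)$. Let $A$ be an irreducible constituent of it. Then $A$ is a summand of $[r]_\ast B$ for an irreducible $B$ with $1\leq\dim B\leq c^2$. We have
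\[
\mathrm{End}([r]_\ast B)=\bigoplus_{\zeta^r=1}\Hom(\delta_\zeta\ast B,B).
\]
If $\delta_\zeta\ast B\cong B$, then taking Tannakian determinants gives $\zeta^{\dim B}=1$. For $r>c^2$ this forces $\zeta=1$. So the semisimple sheaf $[r]_\ast B$ is irreducible and equal to $A$, and $r$ divides $\rk A$. But $\rk A\leq 2c^2$ by Proposition~\ref{prop:rank}. For $r>2c^2$ we conclude that $A$ is punctual.

Thus $\Lie R=\bigoplus_i\delta_{a_i}$. The $a_i\in\overline k^\times$ have finite order, so $R$ acts on $\Lie R$ through a finite group. Hence $R^\circ$ is a torus, of dimension $\leq c$. That finite group embeds into $\mathrm{Aut}(R^\circ)\subset \GL_c(\mathbb Z)$, so its order is bounded in terms of $c$. It follows that the least common multiple $n$ of the orders of the $a_i$ is bounded in terms of $c$. Note that $n$ is prime to $p$.

Suppose now that $R^\circ\neq 1$. Let $A_0$ correspond to a faithful representation of $R$. By (K2), $R_1=\Gg([n]_\ast A_0)$ has finite index in $R$. It centralizes $R^\circ$, because $[n]_\ast\delta_{a_i}=\delta_1$. The determinant of an irreducible representation of $R_1$ on which $R^\circ$ acts nontrivially is then a character of infinite order. This gives a one-dimensional object
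\[
A\in\langle[n]_\ast M\rangle_{\mathrm{geom}}\cap\langle[r]_\ast[n]_\ast M'\rangle_{\mathrm{geom}}
\]
of infinite order.

Let $\cL_\eta$ be a Kummer sheaf of order $r$. By the projection formula, $[r]_\ast[n]_\ast M'$ is isomorphic to its twist by $\cL_\eta$. So this twist acts on the group $X$ of one-dimensional objects of $\langle[r]_\ast[n]_\ast M'\rangle_{\mathrm{geom}}$, by an automorphism of order dividing $r$. As $X$ is the character group of a subgroup of $\GL_c$, we have $\dim_{\mathbb Q}X\otimes\mathbb Q\leq c$. For $r-1>c$ the action on $X\otimes \mathbb Q$ must be trivial. After replacing $A$ by a convolution power, we get $A\otimes\cL_\eta\cong A$.

As $A$ has infinite order, it is not punctual, so $A=\mathcal F[1]$. By \eqref{eq:GOS} and $\dim A=1$, the sheaf $\mathcal F$ is tame at $0$ or at $\infty$. Hence $A$ has a bad character. Its set of bad characters is stable under multiplication by $\eta$, so has at least $r$ elements. By (K3) they are all bad for $[n]_\ast M$, which has at most $2nc$ bad characters. For $r>2nc$ this is a contradiction.
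\end{proof}

\section{Equidistribution at small scales}

Let $P$ be an object of dimension $d$, and let $K$ be a maximal compact subgroup of $\Ga(P)$. We choose a $K$-invariant Hermitian form, so that $K\subset U(d)$, and use the bi-invariant distance given by the Hilbert--Schmidt norm $\|\cdot\|$. For good $\chi$ we take $\theta_\chi\in K$, which is possible since it is semisimple with eigenvalues of absolute value $1$. The intersection of $K$ with a normal algebraic subgroup of $\Ga(P)$ is a maximal compact subgroup of it, and so is Zariski dense in it. All Haar measures have mass $1$.

\begin{proposition}\label{prop:equi} There is an $\epsilon_0(d)>0$ such that the following holds for $0<\epsilon\leq\epsilon_0(d)$. Let $Z\subset K$ be closed and stable under conjugation, and let $Z_\epsilon$ be its closed $\epsilon$-neighborhood in $K$. For any closed subgroup $J\subset K\cap\Gg(P)$,
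\[
\#\{\chi\ \mathrm{good}\mid\theta_\chi\in Z\}\ll_d q\cdot\sup_{g\in K}\vol\{j\in J\mid gj\in Z_\epsilon\}+\epsilon^{-3d^2/2-3}\sqrt q\,\rk P.
\]
\end{proposition}

\begin{proof} By Fubini, enlarging $J$ does not increase the supremum, so we may take $J=K\cap\Gg(P)$. Let $W=\delta_1^{\oplus 2d}\oplus P\oplus P^\vee$. It has dimension $4d$ and rank $2\rk P$, and its normalized character is
\[
\varphi(x)=\frac{\tr(x\mid W)}{4d}=1-\frac{\|x-1\|^2}{4d}\in[0,1].
\]
Put $n=\lceil\epsilon^{-3}\rceil$ and $I=\int_K\varphi^n$. We can cover $U(d)$ by $O_d(n^{d^2/2})$ balls of diameter $n^{-1/2}$, and one of them meets $K$ in a set of measure $\gg_d n^{-d^2/2}$. Translate this set so that it contains $1$. Then $\varphi^n\geq 3/4$ on it, so $I\gg_d n^{-d^2/2}$.

Let $u$ be the indicator function of $Z_\epsilon$, and define
\[
f(x)=I^{-1}\int_K u(y^{-1}x)\varphi(y)^n\,dy\geq 0.
\]
For $x\in Z$ we have $f(x)\geq 1-I^{-1}\exp(-n\epsilon^2/4d)$, which is at least $1/2$ if $\epsilon_0(d)$ is small. So it is enough to bound the sum of $f(\theta_\chi)$ over the good $\chi$.

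Write $W^{\ast n}=\bigoplus_\rho A_\rho^{\oplus m_\rho}$ with $\rho$ irreducible. As $u$ is a class function, $\int_K u(z)\rho(z^{-1})\,dz$ is a scalar $a_\rho$, and $|a_\rho|\leq 1$. Then
\[
f=I^{-1}(4d)^{-n}\sum_\rho m_\rho a_\rho\tr\rho.
\]
Since $J$ is normal in $K$, each $\rho$ is either trivial on $J$ or has no nonzero $J$-invariants. The terms of the first kind add up to the function $x\mapsto\int_J f(xj)\,dj$. By the definition of $f$, this function is bounded by the supremum in the statement. By Propositions~\ref{prop:weyl} and~\ref{prop:rank}, the terms of the second kind contribute to $\sum_\chi f(\theta_\chi)$ at most
\[
I^{-1}(4d)^{-n}\bigl(\sqrt q\,\rk(W^{\ast n})+2(4d)^n\rk P\bigr)\leq I^{-1}(n\sqrt q+2)\rk P.
\]
This is $\ll_d n^{d^2/2+1}\sqrt q\,\rk P$, as required.
\end{proof}

\subsection{Monomials in the eigenvalues}\label{sec:monomials} To use this we need a volume estimate that is uniform in the group. Let $J\subset U(N)$ be any closed connected subgroup. Fix an integer $B\geq 1$ and put $L=(2B+1)^N$. For $x\in U(N)$ with eigenvalues $\alpha_1,\ldots,\alpha_N$, let $\cA(x)$ be the multiset of the $L$ numbers $\alpha^\mu$ with $\mu\in\mathbb Z^N\cap[-B,B]^N$.

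Assume that $x$ normalizes $J$. Choose a maximal torus $S$ of the centralizer $Z_J(x)$, and a basis of common eigenvectors of $x$ and $S$. Each $\mu$ then defines a character of $S$. We split
\[
\cA(x)=\cA_0(x)\sqcup\cA_1(x)
\]
according to whether this character is trivial or nontrivial. The splitting does not depend on the choices, and is invariant under conjugation by the normalizer of $J$.

We recall that every element of $xJ$ is $J$-conjugate to an element of $xS$. This is the conjugacy theorem for Cartan subgroups of disconnected compact groups, \cite[Section IV.4]{BtD}.\footnote{The image of $xJ$ in $\mathrm{Aut}(J)$ is a connected component of a compact Lie group, so it contains an element $\tau$ of finite order. One applies the theorem to the component $\tau J$ of $J\rtimes\langle\tau\rangle$.}

\begin{proposition}\label{prop:volume} The multiset $\cA_0$ is constant on $xJ$. For any finite set $F\subset U(1)$ and any $\eta>0$,
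\[
\vol\{j\in J\mid\dist(\cA_1(xj),F)\leq\eta\}\leq 2^{N^2}L\,|F|\,\eta.
\]
\end{proposition}

\begin{proof} For $s\in S$, the torus $S$ is still maximal in $Z_J(xs)$, since a larger torus would commute with $s$ and hence with $x$. Passing from $x$ to $xs$ multiplies $\alpha^\mu$ by $s^\mu$. This proves the first claim. If $\mu$ is nontrivial on $S$, then $s^\mu$ is uniformly distributed on $U(1)$. So the set of $s\in S$ with $\dist(\cA_1(xs),F)\leq\eta$ has measure at most $L|F|\eta$.

The map $J/S\times S\to xJ$, $(h,s)\mapsto hxsh^{-1}$, is surjective. As in Weyl's integration formula, its Jacobian for the invariant probability measures is the absolute value of the determinant of $\mathrm{Ad}(xs)^{-1}-1$ on $\Lie J/\Lie S$. This is at most $2^{N^2}$, and the bound follows.
\end{proof}

We also have to compare nearby elements that lie in different cosets of $J$.

\begin{proposition}\label{prop:stable} Let $x,x'\in U(N)$ normalize $J$, with $\|x-x'\|\leq\epsilon$. Put $\eta=NB\epsilon$, and assume that $2^{N^2+2}L^2\eta<1$. Then every element of $\cA_1(x')$ is within $(2L+1)\eta$ of an element of $\cA_1(x)$.
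\end{proposition}

\begin{proof} Call a bijection of multisets a \emph{matching} if it moves each element by at most $\eta$. By the Hoffman--Wielandt inequality \cite{HoffmanWielandt}, the eigenvalues of two unitary matrices at distance $\leq\epsilon$ can be paired off at distance $\leq\epsilon$. Their multisets $\cA$ therefore admit a matching.

Apply Proposition~\ref{prop:volume} to both $x$ and $x'$, with $F=\cA_0(x)\cup\cA_0(x')$. We find $j\in J$ such that $\cA_1(xj)$ and $\cA_1(x'j)$ both have distance $>\eta$ from $F$. Any matching $\cA(xj)\to\cA(x'j)$ must then restrict to a matching $b:\cA_0(x)\to\cA_0(x')$.

Now take a matching $a:\cA(x')\to\cA(x)$. Given an element of $\cA_1(x')$, apply $a$, and then apply $a\circ b$ for as long as the result lies in $\cA_0(x)$. By injectivity no element of $\cA_0(x)$ is visited twice. So we reach $\cA_1(x)$ after at most $2L+1$ moves of size $\leq\eta$.
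\end{proof}

\section{Synopsis}

We can now combine the three preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:A}] We may assume that $N\geq 1$ and that $q$ is large in terms of $c$. Since $pe(q-1)\leq q^{c+2}$, Chebyshev's estimate provides a prime $r\ll_c\log q$ that does not divide $pe(q-1)$ and exceeds both $D+1$ and $r_0(c)$. Take $M'$ as in Proposition~\ref{prop:companion} and put
\[
P=M\oplus[r]_\ast M',\qquad \dim P=2N,\qquad \rk P\ll_c\log q.
\]
We discard the $O_c(\log q)$ characters that are bad for $P$.

Let $K\subset U(N)\times U(N)$ be a maximal compact subgroup of $\Ga(P)$. Write the element of $K$ attached to $\chi$ as $(x_\chi,y_\chi)$, so that $x_\chi$ is the element $\theta_\chi$ for $M$. Let $H=\Gg(M)^\circ$. By Theorem~\ref{thm:indep}, the group $H\times\{1\}$ is contained in $\Gg(P)$, and it is normal in $\Ga(P)$. It therefore meets $K$ in $J\times\{1\}$, where $J$ is a maximal compact subgroup of $H$. The group $J$ is connected and normalized by $K$. We use the notation of Section~\ref{sec:monomials} for this $J$ and for $B=rB_0$, with $B_0$ from Proposition~\ref{prop:small}. Both $B$ and $L$ are at most $(\log q)^{O_c(1)}$.

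Let $S$ be a maximal torus of $Z_J(x_\chi)$. Suppose first that $S\subset T_\chi$. As $T_\chi$ commutes with $Z_J(x_\chi)$, the torus $S$ is then central in $Z_J(x_\chi)^\circ$, and so equal to it. Passing to Zariski closures gives $Z_H(x_\chi)^\circ\subset T_\chi$, which is the desired property.

Call $\chi$ \emph{exceptional} if $S\not\subset T_\chi$. In a common eigenbasis of $x_\chi$ and $S$, the torus $T_\chi$ is cut out by the characters in $\Lambda_\chi$. So for exceptional $\chi$, Proposition~\ref{prop:small} gives some $\mu\in\Lambda_\chi\cap[-B_0,B_0]^N$ that is nontrivial on $S$. Then $r\mu$ is nontrivial on $S$ as well. The identity $\alpha^{r\mu}=\beta^\mu$ of Proposition~\ref{prop:companion} shows that
\[
\cA_1(x_\chi)\cap\cA(y_\chi)\neq\emptyset.
\]

Let $Z\subset K$ be the union of the conjugacy classes of the $(x_\chi,y_\chi)$ for exceptional $\chi$. Take $\epsilon=q^{-1/(12N^2+8)}$ and $\eta=NB\epsilon$. As $q$ is large, Propositions~\ref{prop:equi} and~\ref{prop:stable} apply. If $(x,y)\in K$ is within $\epsilon$ of $(x',y')\in Z$, then there is a matching between $\cA(y)$ and $\cA(y')$, and Proposition~\ref{prop:stable} gives
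\[
\dist(\cA_1(x),\cA(y))\leq(2L+2)\eta.
\]
On a coset of $J\times\{1\}$ the coordinate $y$ is constant. By Proposition~\ref{prop:volume}, the set $Z_\epsilon$ therefore has measure at most $2^{N^2}L^2(2L+2)\eta$ in each such coset. Now Proposition~\ref{prop:equi}, with $d=2N$, bounds the number of exceptional characters by
\[
(\log q)^{O_c(1)}\bigl(q\epsilon+\epsilon^{-6N^2-3}\sqrt q\bigr)=(\log q)^{O_c(1)}q^{1-1/(12N^2+8)}\ll_c q^{1-\delta}.
\]

For the last assertion, note that in a connected reductive group $\theta_\chi$ lies in a maximal torus $T$. Then $T$ centralizes $\theta_\chi$, so $T\subset T_\chi\subset T$.
\end{proof}

We turn to Dirichlet characters. Let $Q$ be monic and squarefree, with roots $a_1,\ldots,a_m\in\overline k$ and $m\geq 2$, and let $U\subset\mathbb A^1$ be the complement of the roots. Let $\mathbb T$ be the torus over $k$ of units of $k[t]/Q$. A character $\chi$ of $\mathbb T(k)$ defines a rank one sheaf on $\mathbb T$ via the Lang isogeny. Its pullback $\mathcal K_\chi$ along $U\to\mathbb T$, $x\mapsto t-x$, has $L$-function $L(u,\chi)$. Over $\overline k$, evaluation at the roots splits $\mathbb T$, and
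\[
\mathcal K_\chi\cong\bigotimes_{i=1}^m[x\mapsto a_i-x]^\ast\cL_{\lambda_i}
\]
for certain Kummer characters $\lambda_i$. We call $\chi$ \emph{generic} if the $\lambda_i$ are distinct and $\lambda_1^m\neq\lambda_1\cdots\lambda_m$.

The norm $\Nm:\mathbb T\to\Gm$ takes $t-x$ to $f(x)=(-1)^mQ(x)$. The map $f:U\to\Gm$ is finite and generically \'etale of degree $m$. We put
\[
M_\chi=f_\ast\mathcal K_\chi(\tfrac12)[1].
\]
This is a shifted middle extension, pure of weight $0$, with rank $m$ and Euler characteristic $m-1$. By the projection formula, its twist by a character $\omega$ of $k^\times$ has $L$-function $L(q^{-1/2}u,\chi\cdot(\omega\circ\Nm))$.

\begin{proposition}\label{prop:dirichlet} All but a proportion $O_m(1/q)$ of the characters modulo $Q$ are generic. For generic $\chi$, the sheaf $M_\chi$ is an object with $\Gg(M_\chi)=\GL_{m-1}$.
\end{proposition}

\begin{proof} If $\chi$ is not generic, then $\prod_i\lambda_i^{\gamma_i}=1$ for one of at most $m^2$ nonzero cocharacters $\gamma\in\mathbb Z^m\cap[-m,m]^m$ of $\mathbb T$. Let $k_n$ split $Q$. The relation says that $\chi$ is trivial on the image of
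\[
k_n^\times\to\mathbb T(k),\qquad z\mapsto\Nm_{k_n/k}\gamma(z).
\]
Pick $i$ with $\gamma_i\neq 0$. The value of $\Nm_{k_n/k}\gamma(z)$ at $a_i$ is $z^b$, where $b=\sum_{j=0}^{n-1}b_jq^j$ with $b_0=\gamma_i$ and all $|b_j|\leq m$. For $q>m$ we have $0<|b|\leq 2mq^{n-1}$. The image thus has at least $q/4m$ elements, which proves the first claim.

For the second claim we use the following criterion, \cite[Theorem 17.1]{Katz}. Let $\mathcal F[1]$ be a geometrically irreducible object that is not geometrically isomorphic to a nontrivial multiplicative translate of itself. Assume that the unipotent part of the local monodromy of $\mathcal F$ is a single Jordan block at $0$, and is zero at $\infty$. Then $\Gg$ is the full general linear group.

By (K2) we may extend $k$ and twist by $\cL_{\lambda_1}^{-1}$. The local monodromy at $0$ becomes $\bigoplus_i\lambda_i\lambda_1^{-1}$, whose unipotent part has rank one. At $\infty$ it is induced from a character that is nontrivial, as $\lambda_1^m\neq\lambda_1\cdots\lambda_m$, so it has no invariants.

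It remains to show that, generically on $\Gm$ over $\overline k$, the space $\Hom(f_\ast\mathcal K_\chi,(af)_\ast\mathcal K_\chi)$ has dimension one for $a=1$ and vanishes for all other $a\in\overline k^\times$. Indeed, $f_\ast\mathcal K_\chi$ has finite monodromy, so it is then irreducible, and it is not a Kummer sheaf since $m\geq 2$. By Mackey's formula, the dimension is the number of irreducible components $C$ of the plane curve $f(x)=af(y)$ on which the two pullbacks of $\mathcal K_\chi$ are generically isomorphic.

The points of this curve above $x=a_i$ are the $(a_i,a_j)$, and both projections are \'etale there. If $(a_i,a_j)$ lies on such a $C$, then comparing local monodromy gives $\lambda_i=\lambda_j$, so $i=j$. The finite map from $C$ to the $x$-line therefore has degree one, and $C$ is the graph of a polynomial $\phi$ fixing every $a_i$. From $f=af\circ\phi$ we get $\deg\phi=1$. As $m\geq 2$, the polynomial $\phi$ is the identity and $a=1$.
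\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}] A proportion $O_N(1/q)$ of the tuples contain a character that is imprimitive or even. For the other tuples, a nontrivial linear relation gives a nonzero $\mu\in\mathbb Z^N$ such that the corresponding monomial in the $N$ normalized inverse zeros is a root of unity. By symmetry, it suffices to bound the proportion of tuples having such a $\mu$ with a nonzero entry among its first $m_1-1$ coordinates.

Fix primitive odd $\chi_2,\ldots,\chi_s$. Let $V$ be the skyscraper sheaf at $1$ on which Frobenius acts semisimply, with their normalized inverse zeros as eigenvalues. Let $\chi$ be a generic character modulo $Q_1$, and put $M=M_\chi\oplus V$. This object has dimension $N$ and complexity at most $4N$: take for $e$ the product of the orders of the groups $(k[t]/Q_i)^\times$, and $E=\mathbb Q(\zeta_e,\sqrt q)$. By Proposition~\ref{prop:dirichlet},
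\[
\Gg(M)=\GL_{m_1-1}\times\{1\}.
\]
By Theorem~\ref{thm:A}, for all but $O_N(q^{1-\delta})$ characters $\omega$ of $k^\times$, the torus $T_\omega$ contains the diagonal torus of this group in an eigenbasis of $\theta_\omega$. For these $\omega$, the first $m_1-1$ coordinates of every $\mu\in\Lambda_\omega$ vanish. This is the required property for $\chi_1=\chi\cdot(\omega\circ\Nm)$.

Each $\chi_1$ arises from exactly $q-1$ pairs $(\chi,\omega)$, and only a proportion $O_N(1/q)$ of the $\chi$ fail to be generic. Averaging over $\chi$ and over $\chi_2,\ldots,\chi_s$ finishes the proof.
\end{proof}

\end{document}
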